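# $L^p$-Integrability of Fourier transforms on fractals: the exact size condition and the $C^2$ threshold

Claude

*Autonomous unpublished manuscript*

## Introduction

How fast can the Fourier transform of a distribution decay when the distribution lives on a small set? The model case is the surface measure on $S^{n-1}$, whose Fourier transform lies in $L^p(\mathbb R^n)$ exactly when $p>2n/(n-1)$. Call $E\subset\mathbb R^n$ a *set of uniqueness* for a function space $X$ if $f\in X$ and $\operatorname{supp}\hat f\subset E$ force $f=0$. Agranovsky and Narayanan [2] proved that a $d$-dimensional $C^1$ submanifold is a set of uniqueness for $L^p$ when $p\le 2n/d$, and that this exponent is optimal when $d\ge n/2$. Senthil Raani [20, 21] extended the result to fractals. Let $0<\alpha<n$.

**Theorem 1 (Senthil Raani).** *A set of finite $\alpha$-dimensional packing measure is a set of uniqueness for $L^p$, $1\le p\le 2n/\alpha$.*

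As noted in [8], the original argument needs finite packing *premeasure*. The statement above is covered by the next theorem, which is the strongest refinement known to us. Put $p=2n/\alpha$. The Netrusov–Hausdorff capacity $\mathcal H_{\alpha,\beta}$ is defined like Hausdorff measure, except that the contribution of each dyadic range of diameters is raised to the power $\beta$.

**Theorem 2 (Dobronravov [9, 10]).** *Let $1<q<\infty$. A compact set that is $\sigma$-finite for $\mathcal H_{\alpha,q'/2}$ is a set of uniqueness for the Lorentz space $L^{p,q}$. For every $\beta>q'/2$, some compact set with $\mathcal H_{\alpha,\beta}=0$ is not.*

This is sharp within one family of conditions, but it does not tell us which sets are small enough. Size alone cannot decide uniqueness, as a flat disc and a spherical cap show. We therefore ask when *all sets of the same size as $E$* are sets of uniqueness, and we answer this for every compact $E$.

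For a compactly supported probability measure $\mu$ and $1\le q\le\infty$, put
$$e_j(\mu)=\int\mu(B_{2^{-j}}(x))\,d\mu(x),\qquad I_{\alpha,q}(\mu)=\Big\|\big(2^{j\alpha}e_j(\mu)\big)^{1/2}\Big\|_{\ell^q(j\ge0)}.$$
Call $E$ *$(\alpha,q)$-polar* if $I_{\alpha,q}(\mu)=\infty$ whenever $\operatorname{supp}\mu\subset E$. A *rearrangement* $E^\pi$ of $E\subset[0,1]^n$ is obtained by permuting the children of every dyadic cube (Section 1.2). It changes covering numbers, Hausdorff measures and the capacities $\mathcal H_{\alpha,\beta}$ by bounded factors only.

**Theorem A.** *Let $p=2n/\alpha$ and $1\le q\le\infty$. For a compact set $E\subset[0,1]^n$ the following are equivalent.*

*(a) $E$ is $(\alpha,q)$-polar.*

*(b) Every rearrangement of $E$ is a set of uniqueness for $L^{p,q}$.*

*(c) No rearrangement of $E$ carries a probability measure with Fourier transform in $L^{p,q}$.*

Thus every sufficient condition for uniqueness that is preserved by rearrangements implies polarity. That polar sets are sets of uniqueness is, in the language of Besov capacities, an intermediate step in [10], based on work of Netrusov [17]. We include a direct proof. The new part is the converse, which produces a counterexample from *every* non-polar set.

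Theorem A yields the exact gauge function in Theorem 1, and its counterpart for Hausdorff measures. A *gauge* is a nondecreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$ and $h(2t)\le2^nh(t)$. We write $w_j=2^{j\alpha}h(2^{-j})$.

**Theorem B.** *Let $p=2n/\alpha$ and let $h$ be a gauge.*

*(i) Let $1\le q\le\infty$. All sets of $\sigma$-finite packing measure $\mathcal P^h$ are sets of uniqueness for $L^{p,q}$ if and only if $(w_j^{1/2})\notin\ell^q$.*

*(ii) Let $2<q<\infty$. All sets of $\sigma$-finite Hausdorff measure $\mathcal H^h$ are sets of uniqueness for $L^{p,q}$ if and only if $\sum_jw_j^{-q/(q-2)}<\infty$.*

For $L^p$ itself and $h(t)=t^\alpha(\log\frac1t)^\gamma$ near $0$, the condition is $\gamma\ge-\alpha/n$ in (i) and $\gamma>1-\alpha/n$ in (ii). Theorem 1 is the case $\gamma=0$ of (i). Part (i) reaches sets outside the scope of Theorem 2 (Remark 2.4). The sufficiency in (ii) is contained in [10], and related examples on the circle appear in [14]. Part (i) and the necessity in (ii) appear to be new.

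Next we replace rearrangements by diffeomorphisms. For non-integer $r$, $C^r$ denotes the Hölder class. Ekström [11] showed that a Borel subset of $\mathbb R$ of dimension $s$ has a $C^r$ image of Fourier dimension at least $s/r$. In particular it has a $C^1$ image that is a Salem set, meaning that its Fourier and Hausdorff dimensions agree. We show that nothing is lost up to $r=2$, in any dimension.

**Theorem C.** *Let $\mu$ be a compactly supported probability measure on $\mathbb R^n$.*

*(i) If $\mu(B_t(x))\le Ct^\alpha$ for all $x,t$, then there are $C^2$ diffeomorphisms $F$ of $\mathbb R^n$, arbitrarily $C^2$-close to the identity, such that*
$$|\widehat{F_*\mu}(\xi)|\le C_\eta(1+|\xi|)^{-\alpha/2+\eta}\quad\text{for every }\eta>0.$$
*Moreover, every Borel set in $\mathbb R^n$ is mapped onto a Salem set by some $C^2$ diffeomorphism.*

*(ii) Let $p=2n/\alpha$, $1\le q<\infty$ and $1<r<2$. Suppose that $\mu(B_t(x))\le Ch(t)$ for all $x,t$, where $h$ is a gauge with $w_{j+1}/w_j\to1$ and $\sum w_j^{q/2}<\infty$. Then $\widehat{F_*\mu}\in L^{p,q}$ for some $C^r$ diffeomorphism $F$.*

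At the end of Chapter 2 of [21], the optimality of the Agranovsky–Narayanan exponent for $d<n/2$ is left open. For smoother manifolds the exponent can be improved; see [12, 4, 5]. In particular, Deodhar [7] proved uniqueness for $p\le(6n-4)/(3d-1)$ on $C^n$ manifolds with $d<n/2$, with further gains in higher codimension. Denson [6] showed that the codimension of a smooth Salem submanifold is limited. We settle the question in every regularity class.

**Theorem D.** *Let $1\le d<n$.*

*(i) Some $d$-dimensional $C^2$ submanifold of $\mathbb R^n$ carries a compactly supported probability measure whose Fourier transform lies in $L^p$ for all $p>2n/d$.*

*(ii) If $d<n/2$ and $2<r\le3$, then every $d$-dimensional $C^r$ submanifold is a set of uniqueness for $L^p$ whenever*
$$1\le p\le p_r:=\frac{4n+2(r-2)(n-2)}{2d+(r-2)(d-1)},$$
*and $p_r>2n/d$.*

So for $d<n/2$ the exponent $2n/d$ is optimal in the class $C^r$, $r\ge1$, *if and only if $r\le2$*. It follows that $C^2$ cannot be improved to any $C^r$, $r>2$, in Theorem C(i) when $n\ge3$. At $r=3$ we obtain Deodhar's exponent with $C^3$ in place of $C^n$.

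Section 1 contains the preliminaries. Theorems A and B are proved in Section 2, and Theorems C and D in Section 3. Section 4 gives an application to spans of translates, and we close with some questions.

## 1. Preliminaries

We use $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. Balls are closed. The constants $C$ and $c$ may change from line to line.

### 1.1 Lorentz spaces

With $f^*$ the decreasing rearrangement of $f$, let $\|f\|_{p,q}=\|t^{1/p}f^*(t)\|_{L^q(dt/t)}$. For $1<p<\infty$ and $1\le q\le\infty$ we have $\int|fg|\le\|f\|_{p,q}\|g\|_{p',q'}$, and convolution with an integrable function is bounded on $L^{p,q}$.

**Remark 1.1.** Multiplying $\hat f$ by $\eta\in C_c^\infty$ convolves $f$ with a Schwartz function. Hence, to prove that $E$ is a set of uniqueness for $L^{p,q}$, it suffices to show that $\langle u,1\rangle=0$ for every distribution $u$ with small compact support in $E$ and $\hat u\in L^{p,q}$. Indeed, one applies this to $u=\eta\hat f$. The same device shows that such an $E$ is a set of uniqueness for $L^s$, $1\le s<p$, because $L^s\cap L^\infty\subset L^{p,q}$.

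The following is a case of the $J$-method of real interpolation [3].

**Lemma 1.2.** *Let $1\le p_0<s<p_1<\infty$, $1\le q\le\infty$ and $b=(b_j)_{j\ge0}\in\ell^q$. If*
$$\|g_j\|_{p_i}\le b_j2^{jn(1/p_i-1/s)}\qquad(i=0,1),$$
*then $\|\sum_jg_j\|_{s,q}\le C\|b\|_{\ell^q}$.*

*Proof.* The series $g=\sum g_j$ converges absolutely in $L^{p_1}$. For $k\in\mathbb Z$, split it at $j=k$. Apply Chebyshev's inequality in $L^{p_0}$ to the terms with $j\le k$, and in $L^{p_1}$ to the others. This gives
$$2^{kn/s}g^*(2^{kn+1})\le\sum_j2^{-c|j-k|}b_j$$
for some $c>0$. Now take $\ell^q$ norms in $k$. ∎

### 1.2 Fractal geometry

The measure $\mathcal H^h$ is defined with the sums $\sum h(\operatorname{diam}U_k)$. The premeasure $P_0^h(A)$ is the limit, as $\epsilon\to0$, of $\sup\sum h(2t_k)$ over disjoint balls with centres in $A$ and radii $t_k\le\epsilon$. Then $\mathcal P^h(A)=\inf\{\sum P_0^h(A_i):A\subset\bigcup A_i\}$; see [16].

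If $U$ is a union of $N$ Borel sets of diameter at most $2^{-j}$, then making these sets disjoint and applying Cauchy–Schwarz gives
$$\mu(U)^2\le N\,e_j(\mu).\tag{1.1}$$

Let $\Sigma=(\{0,1\}^n)^{\mathbb N}$, and define $\iota:\Sigma\to[0,1]^n$ by $\iota(\omega)=\sum_{i\ge1}2^{-i}\omega_i$. A word $v$ of length $|v|=j$ determines a cylinder $[v]\subset\Sigma$ and a closed dyadic cube $Q_v=\iota[v]$ of side $2^{-j}$. We write $\omega|j$ for the first $j$ letters of $\omega$.

A *rearrangement* $\pi$ is a bijection of the set of words that preserves length and the prefix relation. It acts on $\Sigma$ as a homeomorphism, and we put
$$E^\pi=\iota\big(\pi(\iota^{-1}E)\big).$$
A set of diameter at most $2^{-j}$ meets at most $3^n$ cubes $Q_v$ with $|v|=j$. Also $E\subset(E^\pi)^{\pi^{-1}}$. These two facts give the invariance of size mentioned in the Introduction.

For a probability measure $\sigma$ on $\Sigma$, let $S_j(\sigma)=\sum_{|v|=j}\sigma[v]^2$. Clearly $S_j(\pi_*\sigma)=S_j(\sigma)$. We recall that, for compact $A\subset\Sigma$, every probability measure on $\iota(A)$ is the image of one on $A$.

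**Lemma 1.3.** *We have $C^{-1}S_j(\sigma)\le e_j(\iota_*\sigma)\le CS_j(\sigma)$, with $C$ depending only on $n$.*

*Proof.* A cube of generation $j$ lies within $2^{-j}$ of at most $5^n$ such cubes, and $2\sigma[v]\sigma[v']\le\sigma[v]^2+\sigma[v']^2$. This gives the upper bound. If $k$ is an integer with $2^k\ge\sqrt n$, then $S_j\le2^{kn}S_{j+k}\le2^{kn}e_j$. ∎

## 2. $L^p$-Integrability and the size of the support

Throughout this section $p=2n/\alpha$.

### 2.1 Polar sets and rearrangements

The first proposition is the known half of Theorem A [10, 17]. Its proof combines duality with smooth truncation, as in [1, Chapters 2 and 3].

**Proposition 2.1.** *Every $(\alpha,q)$-polar set is a set of uniqueness for $L^{p,q}$.*

*Proof.* By Remark 1.1 and a translation, we may consider a distribution $u$ with $\hat u\in L^{p,q}$ whose support $K\subset[0,1]^n$ is polar. We must show that $\langle u,1\rangle=0$.

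Give the real vectors $(c_v)_{|v|\le J}$ the norm
$$\Big\|\Big(2^{j\alpha}\sum_{|v|=j}c_v^2\Big)^{1/2}\Big\|_{\ell^q(0\le j\le J)}.$$
The vectors $(\sigma[v])_{|v|\le J}$, with $\sigma$ a probability measure on $\iota^{-1}K$, form a compact convex set. Let $D_J$ be its distance from $0$. Then $D_J$ increases to infinity. Otherwise a weak limit point of minimizers would, by Lemma 1.3, give a measure on $K$ with finite $I_{\alpha,q}$.

By the Hahn–Banach theorem there are numbers $a_v$ such that $\sum a_v\sigma[v]\ge1$ for all these $\sigma$, and
$$\|b\|_{\ell^{q'}}\le D_J^{-1},\qquad\text{where } b_j=\Big(2^{-j\alpha}\sum_{|v|=j}a_v^2\Big)^{1/2}.$$
Taking point masses for $\sigma$ gives $\sum_{j\le J}a_{\omega|j}\ge1$ on $\iota^{-1}K$. This inequality and the bound on $b$ persist when $a_v$ is replaced by $\min(|a_v|,1)$. So we assume $0\le a_v\le1$.

Fix a nonnegative $\chi\in C_c^\infty$ equal to $1$ on $[0,1]^n$, and let $\chi_v$ be its copy adapted to $Q_v$. Put
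$$\phi_j=\sum_{|v|=j}a_v\chi_v,\qquad T_j=\phi_0+\dots+\phi_j,\qquad T_{-1}=0.$$
Then $T_J\ge1$ on $K$. Let $H$ be smooth, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1/2,\infty)$. The function $\psi=H(T_J)\in C_c^\infty$ equals $1$ near $K$. It is the sum over $0\le j\le J$ of
$$\psi_j=H(T_j)-H(T_{j-1})=\phi_j\int_0^1H'(T_{j-1}+t\phi_j)\,dt .$$

Since $a_v\le1$, for $|\beta|\ge1$ we have
$$|\partial^\beta(T_{j-1}+t\phi_j)|\le C\sum_{i\le j}2^{i|\beta|}\le C2^{j|\beta|}.$$
The chain rule, Leibniz's rule and the bounded overlap of the $\chi_v$ therefore give, for every $\beta$,
$$\|\partial^\beta\psi_j\|_2\le C_\beta2^{j|\beta|}\,2^{j(\alpha-n)/2}b_j .$$
By Plancherel's theorem, and Cauchy–Schwarz with the weight $(1+2^{-j}|\xi|)^{n}$,
$$\|\hat\psi_j\|_2\le Cb_j2^{jn(1/2-1/p')},\qquad\|\hat\psi_j\|_1\le Cb_j2^{jn(1-1/p')}.$$
Lemma 1.2 yields $\|\hat\psi\|_{p',q'}\le C/D_J$. Hence
$$|\langle u,1\rangle|=|\langle u,\psi\rangle|\le C\|\hat u\|_{p,q}/D_J\to0 .\qquad∎$$

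For the converse we randomize one generation at a time, as is customary for random Cantor measures (see, for example, [15]). Here the tree and the masses on it are prescribed, and no logarithm may be lost.

**Proposition 2.2.** *For every probability measure $\sigma$ on $\Sigma$ there is a rearrangement $\pi$ such that $\nu=\iota_*\pi_*\sigma$ satisfies*
$$\|\hat\nu\|_{p,q}\le C\,I_{\alpha,q}(\iota_*\sigma)\qquad(1\le q\le\infty).$$

*Proof.* Let $\mathcal L_v$ be normalized Lebesgue measure on $Q_v$. Then $|\hat{\mathcal L}_v(\xi)|\le C\Theta(2^{-|v|}\xi)$, where $\Theta(\xi)=\prod_i(1+|\xi_i|)^{-1}$.

Suppose that $\pi$ has been defined on words of length at most $j$, and put $\nu_j=\sum_{|v|=j}\sigma[v]\mathcal L_{\pi v}$. Choose independent uniform $\tau_v\in\{0,1\}^n$ for $|v|=j$. For each letter $e$, let $\pi(ve)$ be $\pi(v)$ followed by $e+\tau_v$ (mod $2$). Then
$$g_j:=\hat\nu_{j+1}-\hat\nu_j=\sum_{|v|=j}Y_v,\qquad Y_v=\sum_e\sigma[ve]\big(\hat{\mathcal L}_{\pi(ve)}-\hat{\mathcal L}_{\pi v}\big).$$

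For fixed $\xi$ the variables $Y_v(\xi)$ are independent. They have mean zero, because $Q_{\pi(ve)}$ is uniformly distributed among the children of $Q_{\pi v}$. Also $|Y_v(\xi)|\le C\sigma[v]\Theta(2^{-j}\xi)$. For $s\ge2$ we apply the Marcinkiewicz–Zygmund inequality
$$\mathbb E\Big|\sum Y_v\Big|^s\le C_s\,\mathbb E\Big(\sum|Y_v|^2\Big)^{s/2}$$
and integrate in $\xi$. Since $\Theta\in L^s$,
$$\mathbb E\|g_j\|_s^s\le C_s2^{jn}S_j(\sigma)^{s/2}.$$
By Markov's inequality, one choice of the $\tau_v$ gives
$$\|g_j\|_s\le C2^{jn/s}S_j(\sigma)^{1/2}\qquad\text{for both } s=2\text{ and }s=2p.$$
Fix this choice and continue with the next generation.

The measures $\nu_j$ converge weakly to $\nu$, so $\hat\nu=\hat\nu_0+\sum g_j$ pointwise. Since $S_0=1$, the term $\hat\nu_0$ can be absorbed in $g_0$. Apply Lemma 1.2 with $b_j=C(2^{j\alpha}S_j(\sigma))^{1/2}$, and then Lemma 1.3. ∎

**Proof of Theorem A.** Every probability measure on $E^\pi$ has the form $\iota_*\pi_*\sigma$ with $\sigma$ on $\iota^{-1}E$. By Lemma 1.3 its energy is comparable to that of $\iota_*\sigma$. So if $E$ is polar, then so is $E^\pi$, and Proposition 2.1 gives (a)⇒(b). The implication (b)⇒(c) is immediate. If $E$ is not polar, lift a measure of finite energy to $\iota^{-1}E$ and apply Proposition 2.2. This proves (c)⇒(a). ∎

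### 2.2 Packing and Hausdorff gauges

By Proposition 2.2, constructing a counterexample is now only a matter of distributing mass on a tree.

**Lemma 2.3.** *Let $M_j:[0,1]\to(0,\infty]$ be Borel functions with $M_0\ge1$ and $2^{-n}M_j\le M_{j+1}\le M_j$. There is a probability measure $\sigma$ on $\Sigma$ with $S_j(\sigma)\le\int_0^1M_j$ and with the following property. For each $\omega\in\operatorname{supp}\sigma$ there is $t\in[0,1]$ such that, for all $j\ge0$ and $0<m\le1$,*
$$M_j\ge m\ \text{ on }[t-m,t+m]\cap[0,1]\quad\Longrightarrow\quad\sigma[\omega|j]>m/2 .$$

*Proof.* Call a closed dyadic interval $I\subset[0,1]$ *$j$-admissible* if $|I|\le\inf_IM_j$. The interval $[0,1]$ is $0$-admissible, and every $(j+1)$-admissible interval is $j$-admissible. If $I$ is $j$-admissible, then its dyadic subintervals of length $2^{-n}|I|$ are $(j+1)$-admissible.

Hence the maximal $j$-admissible intervals tile $[0,1]$, and each of them splits into at most $2^n$ maximal $(j+1)$-admissible intervals. Label them $I_v$, $|v|=j$, so that inclusion corresponds to extension of words. Set $\sigma[v]=|I_v|$, and give mass zero to the unused words. Then $S_j=\sum|I_v|^2\le\int M_j$.

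For $\omega\in\operatorname{supp}\sigma$, take $t\in\bigcap_jI_{\omega|j}$. Suppose that $M_j\ge m$ on $[t-m,t+m]\cap[0,1]$ and $|I_{\omega|j}|\le m/2$. Then the dyadic parent of $I_{\omega|j}$ is $j$-admissible, which contradicts maximality. ∎

**Proof of Theorem B(i).** Suppose that $(w_j^{1/2})\notin\ell^q$, and let $\mu$ be a probability measure with compact support in a set of $\sigma$-finite $\mathcal P^h$ measure. Some bounded set $A$ has $P_0^h(A)<\infty$ and $\mu(\bar A)>0$. For large $j$, a maximal set of points of $A$ at mutual distances greater than $2^{-j-1}$ has at most $C/h(2^{-j})$ elements. The balls of radius $2^{-j-1}$ about these points cover $\bar A$. By (1.1),
$$2^{j\alpha}e_j(\mu)\ge c\,\mu(\bar A)^2w_j .$$
So the set is polar, and Proposition 2.1 applies.

Conversely, suppose that $(w_j^{1/2})\in\ell^q$. Apply Lemma 2.3 to the constants $M_j=h(2^{-j})/h(1)$. Every cylinder of length $j$ and positive mass then has mass between $M_j/2$ and $M_j$. Proposition 2.2 gives a measure $\nu$ with $\hat\nu\in L^{p,q}$. For $x\in\operatorname{supp}\nu$ and $t\le1$, the ball $B_t(x)$ contains a cube $Q_{\pi v}$ of side comparable to $t$ with $\sigma[v]>0$. Thus $\nu(B_t(x))\ge c\,h(2t)$, and so $P_0^h(\operatorname{supp}\nu)<\infty$. ∎

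**Remark 2.4.** Let $2\le q<\infty$, and carry out the last construction with $w_j\asymp(j+1)^{-2/q}$ and no rearrangement. The resulting compact set has finite $\mathcal P^h$ measure, so it is a set of uniqueness by (i). It carries a probability measure with $\nu(B_t(x))\le Ch(t)=o(t^\alpha)$, so it is not $\sigma$-finite for $\mathcal H^\alpha$. Since $\mathcal H_{\alpha,\beta}\ge(\mathcal H^\alpha)^\beta$ for $\beta\le1$, Theorem 2 does not apply to it.

**Proof of Theorem B(ii).** Suppose that the series converges. Let $I_{\alpha,q}(\mu)<\infty$ and $\mathcal H^h(A)<\infty$. The measure $\mu$ has no atoms. For any $J$ we can therefore cover $A$, up to a $\mu$-null set, by $N_j$ closed sets of diameter at most $2^{-j}$, $j\ge J$, with $\sum N_jh(2^{-j})\le C$. By (1.1) and Cauchy–Schwarz,
$$\mu(A)\le\sum_{j\ge J}(N_je_j)^{1/2}\le C\Big(\sum_{j\ge J}2^{j\alpha}e_j/w_j\Big)^{1/2}.$$
By Hölder's inequality the right side tends to $0$ as $J\to\infty$. Hence sets of $\sigma$-finite $\mathcal H^h$ measure are polar.

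Now suppose that the series diverges. By the converse of Hölder's inequality there is a nonnegative sequence $x\in\ell^{q/2}$ with $\sum x_j/w_j=\infty$. Choose positive $\kappa_j\to\infty$ with $(\kappa_jx_j)\in\ell^{q/2}$, and put
$$\theta_j=\min(1,x_j/w_j),\qquad m_j=\kappa_jh(2^{-j}),\qquad y_j=2^{j\alpha}\theta_jm_j\le\kappa_jx_j .$$
We have $\sum\theta_j=\infty$. If $\theta_j<m_j$, then $\theta_j^2\le2^{-j\alpha}y_j\le C2^{-j\alpha}$. So the sum of the $\theta_j$ over $\mathcal J=\{j:m_j\le\theta_j\}$ still diverges.

Laying intervals end to end, and restarting at $0$ whenever we reach $1$, we obtain intervals of length at most $\theta_j$, $j\in\mathcal J$, that cover each point of $[0,1]$ infinitely often. Let $G_j$ be the closed $m_j$-neighbourhood of the interval with index $j$. Then $|G_j|\le3\theta_j$. With $a=\min(\alpha,n-\alpha)$, define
$$M_j=2^{-j\alpha}\Big(2^{-aj}+\sum_{i\in\mathcal J}2^{-a|i-j|}\,2^{i\alpha}m_i\mathbf 1_{G_i}\Big).$$
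From $j$ to $j+1$, each term changes by a factor $2^{-\alpha\pm a}\in[2^{-n},1]$. So Lemma 2.3 applies, and its measure $\sigma$ satisfies
$$2^{j\alpha}S_j(\sigma)\le2^{-aj}+3\sum_i2^{-a|i-j|}y_i\in\ell^{q/2}.$$
Proposition 2.2 gives $\nu=\iota_*\pi_*\sigma$ with $\hat\nu\in L^{p,q}$.

For $j\in\mathcal J$ we have $M_j\ge m_j$ on $G_j$. Hence every $\omega\in\operatorname{supp}\sigma$ satisfies $\sigma[\omega|j]>m_j/2$ for infinitely many $j$. Given $J$, take the minimal words $v$ with $|v|\ge J$ and $\sigma[v]>m_{|v|}/2$. Their cylinders are disjoint and cover $\operatorname{supp}\sigma$. So the cubes $Q_{\pi v}$ cover $\operatorname{supp}\nu$, and
$$\sum_vh(\operatorname{diam}Q_{\pi v})\le C\sum_v\frac{\sigma[v]}{\kappa_{|v|}}\le\frac C{\min_{j\ge J}\kappa_j}\to0 .$$
Therefore $\mathcal H^h(\operatorname{supp}\nu)=0$. ∎

## 3. Fourier asymptotics of diffeomorphic images

### 3.1 Random diffeomorphisms of class at most $C^2$

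We follow Kahane's method of estimating high moments [13], which is also used in [11]. The main step is the counting estimate of Lemma 3.1. Its successive integrations are in the spirit of local nondeterminism for Gaussian fields [18]. In this subsection, distances between points are measured in the maximum norm.

Fix $\chi\in C_c^\infty((-3,3)^n)$ with $\chi=1$ on $[-2,2]^n$. Put $\varphi_0=\chi$ and $\varphi_l(x)=x_l\chi(x)$ for $1\le l\le n$. Let $X_{j,z,l}$ be independent random vectors in $\mathbb R^n$ with a common density $\vartheta\in C_c^\infty$. For a sequence $\lambda_j\downarrow0$, define
$$F(x)=x+\varepsilon\sum_{j\ge0}\lambda_j\sum_{z\in\mathbb Z^n}\sum_{l=0}^nX_{j,z,l}\,\varphi_l(2^jx-z).$$

The derivatives of order $k$ of the $j$th layer are bounded by $C\lambda_j2^{jk}$. We use two choices of weights.

- If $\lambda_j=4^{-j}(1+j)^{-2}$, then $\|F-\mathrm{id}\|_{C^2}\le C\varepsilon$.
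- If $\lambda_j=2^{-jr}$ with $1<r<2$, then $\|F-\mathrm{id}\|_{C^r}\le C\varepsilon$.

In both cases we fix $\varepsilon$ so small that every realization of $F$ is a diffeomorphism.

Fix $k\ge1$ and let $N=2k$. Put $\epsilon_i=1$ for $i\le k$ and $\epsilon_i=-1$ for $k<i\le N$. For $\mathbf x=(x_1,\dots,x_N)\in(\mathbb R^n)^N$, define
$$\Delta(\mathbf x)=\sup_{j,z,l}\lambda_j\Big|\sum_i\epsilon_i\varphi_l(2^jx_i-z)\Big|.$$
Conditioning on all the $X_{j,z,l}$ but one, and using the rapid decay of $\hat\vartheta$, we get for every $L$
$$\big|\mathbb E\,e^{-2\pi i\xi\cdot\sum_i\epsilon_iF(x_i)}\big|\le C_L(1+|\xi|\Delta(\mathbf x))^{-L}.$$
Let $\nu=F_*\mu$. Integrating against the product measure $\mu^N$ gives, for $\xi\ne0$,
$$\mathbb E|\hat\nu(\xi)|^{2k}\le C_L\sum_{i\ge0}2^{-iL}\,\mu^N\{\Delta\le2^i/|\xi|\}.\tag{3.1}$$

**Lemma 3.1.** *Suppose that $\mu(B_t(x))\le Ch(t)$ for all $x,t$, where $h$ is a gauge. For small $\delta>0$, let $J$ be the largest index with $\lambda_J>\delta$, and put*
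$$\Lambda=\sum_{j=0}^Jh(2^{-j})\,h(2^{-j}\delta/\lambda_j).$$
*Then $\mu^N\{\Delta\le\delta\}\le C_k\big(h(2^{-J})^2+\Lambda\big)^k$.*

*Proof.* We take $\delta$ so small that $J\ge3N^2$. Let $\Delta(\mathbf x)\le\delta$.

*Step 1: clusters.* There are fewer than $N^2$ mutual distances between the $x_i$. So for some $j_0\in\{J,J-3,\dots,J-3N^2\}$, none of them lies in $(\rho,8\rho]$, where $\rho=2^{-j_0}$. The points therefore fall into clusters of diameter at most $\rho$, at mutual distances greater than $8\rho$.

No cluster consists of a single index $i$. Otherwise, for $z=\lfloor2^{j_0}x_i\rfloor$, the function $\varphi_0(2^{j_0}\cdot-z)$ would equal $1$ at $x_i$ and $0$ at all the other points. This would give $\Delta\ge\lambda_{j_0}>\delta$.

The number of choices for $j_0$ and for the partition $\{1,\dots,N\}=C_1\cup\dots\cup C_s$ into clusters depends only on $k$. Fix one choice; then $s\le k$. Select two indices in each $C_a$, and call the corresponding variables $u_a$ and $v_a$.

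*Step 2: one constraint for each cluster.* Let $j_a$ be the least $j\ge0$ such that $|u_a-u_b|>8\cdot2^{-j}$ for all $b<a$. In particular $j_1=0$. The number $j_a$ depends only on $u_1,\dots,u_a$, and $j_a\le j_0$. Put $z_a=\lfloor2^{j_a}u_a\rfloor$.

For $i\in C_a$ we have $|2^{j_a}x_i-z_a|\le2$. For $i\in C_b$ with $b<a$ we have $|2^{j_a}x_i-z_a|>6$. Write $\varphi=(\varphi_1,\dots,\varphi_n)$. The bound $\Delta\le\delta$ then gives
$$\Big|\sum_{i\in C_a}\epsilon_i(2^{j_a}x_i-z_a)+\sum_{b>a}\sum_{i\in C_b}\epsilon_i\,\varphi(2^{j_a}x_i-z_a)\Big|\le\frac{\delta}{\lambda_{j_a}}.\tag{3.2}$$
This inequality does not involve $v_1,\dots,v_{a-1}$. When the other variables are fixed, it confines $v_a$ to a cube of half-side $2^{-j_a}\delta/\lambda_{j_a}$.

*Step 3: integration.* We keep only the following conditions: the inequalities (3.2), the bounds $j_a\le J$, and $|x_i-u_a|\le\rho$ for the $N-2s$ unselected variables, where $i\in C_a$.

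First integrate in $v_1,v_2,\dots,v_s$, in this order. This contributes at most $C\prod_ah(2^{-j_a}\delta/\lambda_{j_a})$, which depends only on the variables $u_a$. The unselected variables then contribute at most $Ch(2^{-J})^{N-2s}$.

Finally integrate in $u_s,u_{s-1},\dots,u_1$. If $j_a=j>0$, then $u_a$ lies within $16\cdot2^{-j}$ of some $u_b$ with $b<a$. So, for fixed $u_1,\dots,u_{a-1}$, we have $\mu\{u_a:j_a=j\}\le Ch(2^{-j})$. This bound is trivial for $j=0$. Each of these integrations therefore contributes at most $C\Lambda$.

The total is at most $Ch(2^{-J})^{2(k-s)}\Lambda^s$, which proves the lemma. ∎

**Proof of Theorem C(i).** Take $h(t)=t^\alpha$ and $\lambda_j=4^{-j}(1+j)^{-2}$. Then $J\le\log_4(1/\delta)$ and $4^{-J}\le4(J+2)^2\delta$. Also $\Lambda=\delta^\alpha\sum_{j\le J}(1+j)^{2\alpha}$. For $k\alpha>1$, Lemma 3.1 thus gives $\mu^N\{\Delta\le\delta\}\le C\delta^{k\alpha-1}$. After enlarging $C$, this holds for all $\delta>0$. By (3.1),
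$$\mathbb E|\hat\nu(\xi)|^{2k}\le C_k(1+|\xi|)^{1-k\alpha}.$$
Hence, almost surely, for all large $k$,
$$\int(1+|\xi|)^{k\alpha-n-2}|\hat\nu(\xi)|^{2k}\,d\xi<\infty .$$

The function $\hat\nu$ is Lipschitz. If $|\hat\nu(\xi_0)|=a$, then $|\hat\nu|\ge a/2$ on a ball of radius $ca\le1$ about $\xi_0$. Therefore
$$a^{2k+n}(1+|\xi_0|)^{k\alpha-n-2}\le C_k,$$
with a finite random constant $C_k$ independent of $\xi_0$. Since $(k\alpha-n-2)/(2k+n)\to\alpha/2$, the decay estimate follows.

Now let $E$ be a Borel set of positive Hausdorff dimension; the case of dimension zero is trivial. By Frostman's lemma [16, Theorem 8.8], $E$ carries compactly supported probability measures $\mu_i$ with $\mu_i(B_t(x))\le C_it^{\alpha_i}$, where $\alpha_i$ increases strictly to $\dim_HE$. The law of $F$ does not depend on the measure, so almost every $F$ works for all the $\mu_i$. Since $F$ preserves Hausdorff dimension, $F(E)$ is a Salem set. ∎

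**Proof of Theorem C(ii).** Take $\lambda_j=2^{-jr}$. We may assume that $h$ is constant on $[1,\infty)$. Choose $\eta>0$ with $r(\alpha+\eta)\le2(\alpha-\eta)$. Since $w_{j+1}/w_j\to1$,
$$h(Kt)\le CK^{\alpha+\eta}h(t)\quad(K\ge1),\qquad C^{-1}t^{\alpha+\eta}\le h(t)\le Ct^{\alpha-\eta}\quad(t\le1).$$
As $2^{-J}\le2\delta^{1/r}$, it follows that
$$h(2^{-J})^2\le C\delta^{2(\alpha-\eta)/r}\le Ch(\delta),\qquad\Lambda\le Ch(\delta)\sum_j2^{-j(\alpha-\eta)+j(r-1)(\alpha+\eta)}\le Ch(\delta).$$
Lemma 3.1 and (3.1) now give $\mathbb E|\hat\nu(\xi)|^{2k}\le C_kh(1/|\xi|)^k$.

Fix $k$ with $2k>\max(p,q)$. Let $g_0$ be the restriction of $\hat\nu$ to the unit ball, and let $g_j$ be its restriction to $\{2^{j-1}<|\xi|\le2^j\}$. Put $b_j=2^{jn(1/p-1/(2k))}\|g_j\|_{2k}$. Then $\mathbb Eb_j^{2k}\le Cw_j^k$, so $\mathbb E\sum b_j^q\le C\sum w_j^{q/2}<\infty$. By Hölder's inequality, $\|g_j\|_2\le Cb_j2^{jn(1/2-1/p)}$. Lemma 1.2 shows that $\hat\nu\in L^{p,q}$ almost surely. ∎

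**Remark 3.2.** Let $w_{j+1}/w_j\to1$, and let $E$ be a compact set carrying a probability measure with $\mu(B_t(x))\asymp h(t)$ for $x\in E$ and $t\le1$. Let $1\le q<\infty$ and $1<r<2$. By Theorems B(i) and C(ii), all $C^r$ diffeomorphic images of $E$ are sets of uniqueness for $L^{p,q}$ if and only if $\sum w_j^{q/2}=\infty$, that is, if and only if $E$ is polar. For such sets Theorem A therefore holds with diffeomorphisms in place of rearrangements.

### 3.2 Submanifolds of dimension less than $n/2$

**Proof of Theorem D(i).** Apply Theorem C(i), with $\alpha=d$, to Lebesgue measure on $[0,1]^d\times\{0\}$. The required manifold is $F(\mathbb R^d\times\{0\})$. ∎

For (ii) we localize to small caps, as in [12], and use the degeneracy of the normal Hessians in high codimension, as in [7]. Write $m=n-d$, and denote points by $(t,y)\in\mathbb R^d\times\mathbb R^m$.

**Lemma 3.3.** *Let $m>d$, $4\le p<\infty$ and $R\ge1$. Let $Q:\mathbb R^d\to\mathbb R^m$ be a vector of quadratic forms with coefficients bounded by $C_0$. If a distribution $U$ is supported in $\{|t|\le C_0,\ |y-Q(t)|\le C_0/R\}$, then*
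$$|\langle U,1\rangle|^p\le C\,R^{(d-1)p/2-n+2}\,\|\hat U\|_p^p,$$
*where $C$ depends only on $n$, $p$ and $C_0$.*

*Proof.* For $\zeta\in\mathbb R^m$, let $A_\zeta$ be the symmetric matrix of $\zeta\cdot Q$. Let $a_1\ge\dots\ge a_d$ be the moduli of its eigenvalues, and put
$$D(\zeta)=\prod_i(1+a_i),\qquad g(\zeta)=\big\langle U,e^{-2\pi i\zeta\cdot(y-Q(t))}\big\rangle .$$
We must estimate $g(0)$.

Fix $\zeta$. In orthonormal coordinates that diagonalize $A_\zeta$, take a product cutoff $\beta(t)$ equal to $1$ near $\{|t|\le C_0\}$. Write
$$\beta(t)e^{2\pi i\zeta\cdot Q(t)}=\int\kappa(\xi)e^{-2\pi i\xi\cdot t}\,d\xi,\qquad\text{so that}\qquad g(\zeta)=\int\hat U(\xi,\zeta)\kappa(\xi)\,d\xi.$$
We have $\|\kappa\|_2\le C$. The one-dimensional inequality $\|\hat\phi\|_1^2\le C\|\phi\|_2\|\phi'\|_2$, applied in each coordinate, gives $\|\kappa\|_1\le CD^{1/2}$. Thus $\|\kappa\|_{p'}\le CD^{1/2-1/p}$, and Hölder's inequality yields
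$$\int|g(\zeta)|^pD(\zeta)^{1-p/2}\,d\zeta\le C\|\hat U\|_p^p.\tag{3.3}$$

Let $v\in S^{d-1}$. The linear map $\zeta\mapsto A_\zeta v$ vanishes on some subspace $W$ of dimension $m-d$, so $|A_\zeta v|\le C\operatorname{dist}(\zeta,W)$. The function $g$ is the Fourier transform of a distribution supported in $B_{C_0/R}(0)\subset\mathbb R^m$. Let $\Psi$ be an even product cutoff, equal to $1$ near that ball, of width comparable to $1/R$ along $W$ and to $1$ along $W^\perp$. Then $g(0)=\int g\hat\Psi$ and $\|\hat\Psi\|_1\le C$. Moreover, with $L=dp$,
$$|\hat\Psi(\zeta)|\le CR^{d-m}(1+|\zeta|/R)^{-L}(1+|A_\zeta v|)^{-2L}.$$
By Hölder's inequality,
$$|g(0)|^p\le CR^{d-m}\int|g(\zeta)|^p(1+|\zeta|/R)^{-L}(1+|A_\zeta v|)^{-2L}\,d\zeta.\tag{3.4}$$

We average (3.4) over $v$. We have $|A_\zeta v|\ge a_d$. Since $(1+|A_\zeta x|)^{-L}$ is nonincreasing along rays,
$$\int_{S^{d-1}}(1+|A_\zeta v|)^{-L}dv\le C\int_{|x|\le1}(1+|A_\zeta x|)^{-L}dx\le C\prod_i\int_{-1}^1(1+a_i|x_i|)^{-p}dx_i\le \frac C{D(\zeta)}.$$
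Hence
$$|g(0)|^p\le CR^{d-m}\int|g|^p\,(1+|\zeta|/R)^{-L}(1+a_d)^{-L}D^{-1}\,d\zeta .$$
Now $D\le C(1+a_d)R^{d-1}(1+|\zeta|/R)^{d-1}$ and $p\ge4$. Therefore
$$(1+|\zeta|/R)^{-L}(1+a_d)^{-L}D^{-1}\le CR^{(d-1)(p/2-2)}D^{1-p/2}.$$
Since $d-m-2(d-1)=2-n$, the lemma follows from (3.3). ∎

**Proof of Theorem D(ii).** The inequality $p_r>2n/d$ is equivalent to $d(n-2)>n(d-1)$, that is, to $n>2d$. In particular $p_r>4$.

By Remark 1.1 and a rotation, we may take $p=p_r$ and consider a compactly supported distribution $u$ with $\hat u\in L^p$, carried by the graph of a map $\Phi:\mathbb R^d\to\mathbb R^m$ of finite $C^r$ norm. We must show that $\langle u,1\rangle=0$.

Choose $\chi\in C_c^\infty(\mathbb R^d)$ with $\sum_{z\in\mathbb Z^d}\chi(t-z)=1$. For $0<\rho<1$, put $u_z=\chi(t/\rho-z)u$. We claim that
$$\sum_z\|\hat u_z\|_p^p\to0\qquad\text{as }\rho\to0.\tag{3.5}$$
The map $\hat u\mapsto(\hat u_z)_z$ is bounded from $L^2$ to $\ell^2(L^2)$ and from $L^\infty$ to $\ell^\infty(L^\infty)$, uniformly in $\rho$. By interpolation it is uniformly bounded from $L^p$ to $\ell^p(L^p)$. If $u$ is replaced by a function in $C_c^\infty$, then $\|\hat u_z\|_\infty\le C\rho^d$, and the sum in (3.5) is $O(\rho^{d(p-2)})$. The Fourier transforms of such functions are dense in $L^p$, so the claim follows.

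Let $U_z$ be the push-forward of $u_z$ to the coordinates $(t',y')$ defined by
$$t=\rho z+\rho t',\qquad y=\Phi(\rho z)+\rho\,D\Phi(\rho z)t'+\rho^2y'.$$
Then $\langle U_z,1\rangle=\langle u_z,1\rangle$ and $\|\hat U_z\|_p^p=\rho^{d+2m}\|\hat u_z\|_p^p$. By Taylor's theorem, $U_z$ satisfies the hypothesis of Lemma 3.3 with $Q(t')=\frac12D^2\Phi(\rho z)(t',t')$ and $R=\rho^{2-r}$.

Only $O(\rho^{-d})$ of the $u_z$ are nonzero. By Hölder's inequality and Lemma 3.3,
$$|\langle u,1\rangle|^p\le C\rho^{-d(p-1)}\sum_z|\langle u_z,1\rangle|^p\le C\rho^{\,2n-dp-(r-2)\left((d-1)p/2-n+2\right)}\sum_z\|\hat u_z\|_p^p .$$
The exponent of $\rho$ vanishes for $p=p_r$. So (3.5) gives $\langle u,1\rangle=0$. ∎

## 4. An application to Wiener Tauberian theorems

Let $1<s<2$, $p=s'$ and $\alpha=2n/p$. Call $g\in L^1\cap L^s(\mathbb R^n)$ *cyclic* if its translates span a dense subspace of $L^s$. The following sharpens the criterion by packing measure in [21, Chapter 4].

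**Corollary 4.1.** *The function $g$ is cyclic if the zero set of $\hat g$ is $(\alpha,p)$-polar. This holds, in particular, if that set has $\sigma$-finite packing measure for the gauge $t^\alpha(\log\frac1t)^{-\alpha/n}$. Conversely, every compact $E\subset[0,1]^n$ that is not $(\alpha,p)$-polar has a rearrangement on which the Fourier transform of no cyclic function vanishes identically.*

*Proof.* If $g$ is not cyclic, then $g*f=0$ for some nonzero $f\in L^p$. After convolving with a suitable Schwartz function, we may assume that $f$ is also bounded. By Wiener's theorem [19, Theorem 9.3], $\operatorname{supp}\hat f$ lies in the zero set of $\hat g$. By Proposition 2.1, this set is not polar. The statement about packing measure follows from the proof of Theorem B(i).

Conversely, Theorem A gives a probability measure $\nu$ on some $E^\pi$ with $\hat\nu\in L^p$. If $\hat g=0$ on $E^\pi$, then $\hat\nu$ is a nonzero functional on $L^s$ that annihilates every translate of $g$. ∎

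## Further Questions

(I) Remark 3.2 replaces rearrangements by diffeomorphisms for regular sets. Can they be replaced by bi-Lipschitz maps in Theorem A for every compact set?

(II) The exponent $p_r$ tends to the optimal value $2n/d$ as $r\downarrow2$. For which $n$ and $d$ is $p_r$ optimal in the class $C^r$, $2<r\le3$?

(III) For $d<n/2$, can a $d$-dimensional $C^1$ submanifold carry a nonzero measure with Fourier transform in $L^{2n/d,\infty}$?
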